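\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,txfonts,enumerate}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathscr Q}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\dl}{d_{p,\infty}^{\mathrm{lower}}(W)}
\newcommand{\du}{d_{p,\infty}^{\mathrm{upper}}(W)}

\begin{document}

\title{\bf\Large Almost Diagonal Operators and the $\varphi$-Transform\\
with Matrix $A_\infty$ Weights: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bu, Hyt\"onen, Yang, and Yuan based their theory of Besov--Triebel--Lizorkin-type spaces with matrix $A_{p,\infty}$ weights on two theorems: the boundedness of almost diagonal operators and the $\varphi$-transform characterization. We give short proofs of both, with the original ranges of all parameters, starting from the definition of the weight class. The main point is that an almost diagonal matrix is dominated by an ascent in the dyadic tree followed by a descent. The ascent requires only an unweighted estimate, and the descent is a shift of the scale index.

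\smallskip
\noindent 2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B25, 42B35, 47A56.

\noindent{\it Key words and phrases.} Matrix weight, almost diagonal operator, $\varphi$-transform, reducing operator.
\end{abstract}

\tableofcontents

\section{Introduction}

Besov and Triebel--Lizorkin spaces with scalar $A_\infty$ weights go back to Bui \cite{b82}. Their analogues with matrix $A_p$ weights were developed by Roudenko and Frazier \cite{ro03,fr04,fr21}, and the Morrey index $\tau$ of \cite{ysy10} was added in \cite{I,II}. Bu, Hyt\"onen, Yang, and Yuan \cite{main} then extended the theory to Volberg's larger class $A_{p,\infty}$ \cite{v97}. Their results on molecules, wavelets, and classical operators are applications of the following two theorems.
\begin{enumerate}[\rm(A)]
\item Almost diagonal operators are bounded on the weighted sequence spaces, under explicit conditions involving the lower and the upper dimensions of the weight \cite[Theorems 4.5 and 4.32]{main}.
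\item The pointwise weighted spaces coincide with the spaces defined by reducing operators, and both are characterized by the $\varphi$-transform \cite[Theorems 3.13, 3.23, 3.25, and 3.30]{main}.
\end{enumerate}
The goal of this article is to prove (A) and (B) more simply and at full strength; see Theorems \ref{equiv}, \ref{AD}, and \ref{phi}. We do not revisit the applications or the examples showing sharpness.

The closest later work is that of Bu, Yang, Yuan, and Zhang \cite{byyz}, who replace the Morrey index by a growth function. They rely on the theory of $A_{p,\infty}$ weights in \cite{weights} and adapt the almost diagonal argument of \cite{main}. A streamlined joint treatment of function and sequence spaces appears in the multi-parameter theory of \cite{multi}, and operator-valued weights are studied in \cite{oper}; these two works concern $A_p$ weights. Anisotropic Besov spaces with matrix $A_\infty$ weights are treated in \cite{aniso}.

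Our main simplification concerns (A). In \cite{main}, the subcritical case uses an expansion into averages over balls from \cite{II}, separate weighted estimates of these averages for Besov and Triebel--Lizorkin spaces (the latter with shifted dyadic systems), and a further splitting for the Morrey index. The remaining cases need a second argument. Here we pass from a cube $R$ to a cube $Q$ by ascending $l$ generations to an ancestor of $Q$ and then descending $k$ generations. Up to an arbitrarily small loss in the exponents, the descent costs $2^{k\alpha_0}$ and the ascent costs $2^{l\beta_0}$, with $\alpha_0,\beta_0$ as in \eqref{ab}. The hypotheses of (A) turn out to be exactly
$$
E-s-\frac n2>\alpha_0,\qquad F+s+\frac n2>\beta_0,\qquad D>\alpha_0+\beta_0,
$$
so the theorem follows by summing two geometric series. The distinction between subcritical, critical, and supercritical spaces appears only in a short unweighted lemma.

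There are two further savings. First, we quote nothing from \cite{weights}. Both the reverse H\"older inequality and the self-improvement of $A_{p,\infty}$ follow from scalar theory, because the largest and the smallest singular values of $W^{1/p}A_Q^{-1}$ give scalar $A_\infty$ weights. One stopping time then replaces the matrix-weighted maximal estimate and the Carleson-type embedding behind \cite[Corollary 2.15]{main}. Second, one two-sided inequality, \eqref{sandwich}, compares pointwise and averaging norms for sequences and functions alike. Hence (B) needs neither the comparison of suprema with infima in \cite[Lemma 3.15]{main} nor the generic sampling formula of \cite[Proposition 3.37]{main}.

Several ingredients are borrowed. The inequality \eqref{mult} is due to Frazier and Roudenko \cite{fr21} for $A_p$ weights, using an argument that they attribute to Nazarov, and to \cite{weights} for $A_{p,\infty}$ weights. Our proof of it combines the stopping times for reducing operators of \cite{v97,cg01,g03} with the sparse method (see \cite{lerner}); Isralowitz \cite{i21} gave a stopping time proof of the norm equivalence for $q=2$ and $A_p$ weights. The long distance between cubes comes from \cite{ntv}, and grouping pairs of cubes under a common ancestor is familiar from \cite{h12}. Passing through the reducing operator of a large cube, and changing the exponents in the critical and the supercritical cases, are devices of \cite{II,main}. H\"older's inequality with a small power of $\|A_QW^{-1/p}\|$ is used in \cite[Lemma 3.35]{main} to obtain a growth estimate.

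Apart from elementary Fourier analysis, the proofs quote only five classical facts, each stated where it is needed: the existence of reducing operators, the basic properties of scalar $A_\infty$ weights, the Hardy--Littlewood and Fefferman--Stein maximal inequalities, the unweighted John--Nirenberg inequality for sequences, and the Calder\'on reproducing formula.

The article proceeds as follows. Section \ref{s2} derives the required properties of the weights. Section \ref{s3} compares pointwise and averaging norms. Section \ref{s4} proves (A), and Section \ref{s5} completes the proof of (B).

We close the introduction by fixing notation. Cubes in $\mathbb R^n$ have edges parallel to the axes, $\ell(Q)$ is the edge length of $Q$, and $\lambda Q$ is its concentric dilate. Let $\mathbb Z_+:=\{0,1,\ldots\}$, $\Q_j:=\{2^{-j}([0,1)^n+k):k\in\mathbb Z^n\}$, $\Q:=\bigcup_{j\in\mathbb Z}\Q_j$, and $\Q_+:=\bigcup_{j\in\mathbb Z_+}\Q_j$. For $Q=2^{-j}([0,1)^n+k)$, put $j_Q:=j$ and $x_Q:=2^{-j}k$, and let $Q^{(i)}$ be the cube of $\Q_{j-i}$ containing $Q$. For a scalar or vector function $g$, write
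$$
\av{g}{r,Q}:=\Big(\fint_Q|g|^r\Big)^{1/r}\quad(r\in\mathbb R\setminus\{0\}),\qquad
\av{g}{0,Q}:=\exp\fint_Q\log|g|,\qquad
\av{g}{\infty,Q}:=\sup_Q|g|.
$$
These means are nondecreasing in $r$. The Hardy--Littlewood maximal operator is $\mathcal M$, matrices carry the operator norm, $t_+:=\max\{t,0\}$, and $t'$ is the exponent conjugate to $t$. Throughout,
$$
s\in\mathbb R,\qquad\tau\in[0,\infty),\qquad p\in(0,\infty),\qquad q\in(0,\infty],\qquad\theta:=\min\{1,p,q\}.
$$
Constants implicit in $\lesssim$ and $\sim$ may depend on the fixed data, but not on the cubes, scales, sequences, or functions being estimated.

\section{Matrix Weights}\label{s2}

A \emph{matrix weight} $W$ is a locally integrable function on $\mathbb R^n$ whose values are almost everywhere positive definite $m\times m$ matrices. After a change on a null set, all its values are positive definite. We write $V:=W^{1/p}$.

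For each cube $Q$ there is a positive definite matrix $A_Q$, called a \emph{reducing operator} of order $p$, with $|A_Q\vec z|\sim\av{V\vec z}{p,Q}$ for all $\vec z\in\mathbb C^m$; the constants depend only on $m$ and $p$ (see \cite[Proposition 1.2]{g03} and \cite[p.\,1237]{fr04}). Applying this to the columns of a matrix $M$ gives
\begin{equation}\label{red}
\|A_QM\|^p\sim\fint_Q\|V(x)M\|^p\,dx.
\end{equation}
The weight will enter the estimates through the scalar functions
$$
\gamma_Q(x):=\|V(x)A_Q^{-1}\|\qquad\text{and}\qquad\kappa_Q(x):=\|A_QV^{-1}(x)\|,\qquad x\in\mathbb R^n.
$$

\subsection{Reduction to Scalar $A_\infty$ Weights}

\begin{definition}
Let $K_Q(y):=\fint_Q\|V(x)V^{-1}(y)\|^p\,dx$. Then $W\in A_{p,\infty}$ means that $(\log K_Q)_+\in L^1(Q)$ for every cube $Q$ and that $[W]_{A_{p,\infty}}:=\sup_Q\av{K_Q}{0,Q}<\infty$.
\end{definition}

By \eqref{red}, $K_Q\sim\kappa_Q^p$. We recall the classical scalar result \cite[Proposition 7.3.2 and Theorem 7.3.3]{graf}: if a scalar weight $w$ satisfies $\av{w}{1,Q}\le C_0\av{w}{0,Q}$ for all cubes $Q$, then
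\begin{equation}\label{scalar}
\av{w}{1+\varepsilon,Q}\le C\av{w}{-\varepsilon,Q}\qquad\text{and}\qquad\int_{2Q}w\le C\int_Qw
\end{equation}
for all cubes $Q$, where $\varepsilon,C\in(0,\infty)$ depend only on $n$ and $C_0$.

\begin{lemma}\label{weight}
Let $W\in A_{p,\infty}$. Then the weights $|V\vec z|^p$, $\vec z\ne\vec 0$, are uniformly doubling, and there exists $\delta>0$ such that, for all cubes $Q$ and $R$,
\begin{gather}
\av{\gamma_Q}{p+\delta,Q}+\av{\kappa_Q}{\delta,Q}\lesssim1,\label{RH}\\
\|A_QA_R^{-1}\|\sim\av{\gamma_R}{p,Q}\sim\av{\kappa_Q}{0,R}.\label{AA}
\end{gather}
\end{lemma}

\begin{proof}
Let $w$ be any of the functions $|V\vec z|^p$, $\gamma_Q^p$, and $\kappa_Q^{-p}$. By the submultiplicativity of the operator norm,
$$
w(x)\le\|V(x)V^{-1}(y)\|^p\,w(y)\qquad\text{for all }x,y\in\mathbb R^n.
$$
Averaging over $x\in R$ gives $\av{w}{1,R}\le K_R(y)w(y)$; in particular, $w$ and $\log w$ are locally integrable. The geometric mean over $y\in R$ now gives $\av{w}{1,R}\le[W]_{A_{p,\infty}}\av{w}{0,R}$. Thus all these weights satisfy \eqref{scalar} with the same constants. With $\delta:=p\varepsilon$, we obtain
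$$
\av{\gamma_Q}{p+\delta,Q}\lesssim\av{\gamma_Q}{p,Q}\sim1\qquad\text{and}\qquad
\av{\kappa_Q}{\delta,Q}\lesssim\av{\kappa_Q}{0,Q}\lesssim[W]_{A_{p,\infty}}^{1/p}.
$$
The first equivalence in \eqref{AA} is \eqref{red}. For the second, take geometric means over $R$ in $\|A_QA_R^{-1}\|\le\kappa_Q\gamma_R$ and $\kappa_Q\le\|A_QA_R^{-1}\|\kappa_R$, and use \eqref{RH}.
\end{proof}

\subsection{Dimensions and the Long Distance}

\begin{definition}
A weight $W\in A_{p,\infty}$ has \emph{lower dimension} $d_1\ge0$, respectively \emph{upper dimension} $d_2\ge0$, if
$$
\av{K_Q}{0,\lambda Q}\lesssim\lambda^{d_1},\qquad\text{respectively}\qquad\av{K_{\lambda Q}}{0,Q}\lesssim\lambda^{d_2},
$$
for all cubes $Q$ and all $\lambda\ge1$. The infima of such $d_1$ and $d_2$ are denoted by $\dl$ and $\du$.
\end{definition}

By \eqref{AA}, these two conditions say precisely that
\begin{equation}\label{conc}
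\|A_QA_{\lambda Q}^{-1}\|^p\lesssim\lambda^{d_1}\qquad\text{and}\qquad\|A_{\lambda Q}A_Q^{-1}\|^p\lesssim\lambda^{d_2}.
\end{equation}
The first holds with $d_1=np/(p+\delta)<n$, by \eqref{AA}, H\"older's inequality, and \eqref{RH}. The second holds for some finite $d_2$ by doubling.

For $Q,R\in\Q$, define the \emph{long distance}
$$
L(Q,R):=\ell(Q)+\ell(R)+|x_Q-x_R|,
$$
and let $S(Q,R)$ be the smallest dyadic cube containing $Q$ with edge length at least $L(Q,R)$. Then $S=S(Q,R)$ satisfies
\begin{equation}\label{S}
Q\subset S,\qquad R\subset3S,\qquad\ell(R)\le\ell(S)\sim L(Q,R).
\end{equation}

\begin{lemma}\label{dim}
Let $W\in A_{p,\infty}$ have lower dimension $d_1$ and upper dimension $d_2$. If $R,S\in\Q$, $R\subset3S$, and $\ell(S)=2^l\ell(R)$ with $l\in\mathbb Z_+$, then
\begin{equation}\label{nest}
\|A_RA_S^{-1}\|^p\lesssim2^{ld_1}\qquad\text{and}\qquad\|A_SA_R^{-1}\|^p\lesssim2^{ld_2}.
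\end{equation}
Consequently, for all $Q,R\in\Q$,
\begin{equation}\label{sd}
\|A_QA_R^{-1}\|^p\lesssim\Big[\frac{L(Q,R)}{\ell(Q)}\Big]^{d_1}\Big[\frac{L(Q,R)}{\ell(R)}\Big]^{d_2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda:=2^{l+2}$ we have $S\subset\lambda R\subset7S$. Hence $|A_S\vec z|\sim|A_{\lambda R}\vec z|$ by doubling, and \eqref{nest} follows from \eqref{conc}. To get \eqref{sd}, use $\|A_QA_R^{-1}\|\le\|A_QA_S^{-1}\|\,\|A_SA_R^{-1}\|$ with $S=S(Q,R)$.
\end{proof}

\section{Pointwise Weighted and Averaging Norms}\label{s3}

Let $(A,a)$ be either $(B,b)$ or $(F,f)$. For measurable functions $\{f_j\}_{j\in\mathbb Z}$ and $P\in\Q$, set
$$
\|\{f_j\}\|_P:=\begin{cases}
\big\|\{\|f_j\|_{L^p(P)}\}_{j\ge j_P}\big\|_{\ell^q}&\text{if }A=B,\\[3pt]
\big\|\,\|\{f_j\}_{j\ge j_P}\|_{\ell^q}\big\|_{L^p(P)}&\text{if }A=F,
\end{cases}
\qquad
\|\{f_j\}\|_X:=\sup_{P\in\Q}|P|^{-\tau}\|\{f_j\}\|_P.
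$$
Thus $X$ abbreviates the space $LA^\tau_{p,q}$ of \cite{main}. A family $\{f_Q\}_{Q\in\Q}$ of scalar or vector functions, possibly constants, is given the quasi-norm of the sequence $f_j:=\sum_{Q\in\Q_j}|f_Q|\mathbf 1_Q$. Families indexed by $\Q_+$ or $\mathbb Z_+$ are extended by zero. Both $\|\cdot\|_P^\theta$ and $\|\cdot\|_X^\theta$ are monotone and countably subadditive. Taking $P=Q$ shows that, for nonnegative numbers $u=\{u_Q\}$,
\begin{equation}\label{one}
u_Q\le|Q|^{\tau-\frac1p}\|u\|_X.
\end{equation}
As usual, $J:=n/\min\{1,p\}$ if $A=B$ and $J:=n/\min\{1,p,q\}$ if $A=F$.

\begin{definition}
Let $W$ be a matrix weight and $\mathbb A=\{A_Q\}$ a family of positive definite matrices. The spaces $\dot a^{s,\tau}_{p,q}(W)$ and $\dot a^{s,\tau}_{p,q}(\mathbb A)$ of sequences $\vec t=\{\vec t_Q\}_{Q\in\Q}\subset\mathbb C^m$ are defined by the quasi-norms
$$
\big\|\{\ell(Q)^{-s-\frac n2}V\vec t_Q\}\big\|_X\qquad\text{and}\qquad\big\|\{\ell(Q)^{-s-\frac n2}A_Q\vec t_Q\}\big\|_X,
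$$
respectively. Using $\Q_+$ as the index set gives $a^{s,\tau}_{p,q}(W)$ and $a^{s,\tau}_{p,q}(\mathbb A)$.
\end{definition}

\begin{theorem}\label{equiv}
Let $W\in A_{p,\infty}$ have reducing operators $\mathbb A=\{A_Q\}$, and let $0<r<\min\{\theta,\delta\}$, with $\delta$ as in Lemma \ref{weight}. For all nonnegative numbers $u=\{u_Q\}_{Q\in\Q}$,
\begin{equation}\label{mult}
\|\{\gamma_Qu_Q\}\|_X\lesssim\|u\|_X,
\end{equation}
and, for all measurable functions $\vec g_Q:Q\to\mathbb C^m$,
\begin{equation}\label{sandwich}
\big\|\{\av{A_Q\vec g_Q}{r/2,Q}\}\big\|_X\lesssim\big\|\{V\vec g_Q\}\big\|_X\lesssim\big\|\{\av{A_Q\vec g_Q}{\infty,Q}\}\big\|_X.
\end{equation}
In particular, $\dot a^{s,\tau}_{p,q}(W)=\dot a^{s,\tau}_{p,q}(\mathbb A)$ and $a^{s,\tau}_{p,q}(W)=a^{s,\tau}_{p,q}(\mathbb A)$, with equivalent quasi-norms.
\end{theorem}

Before the proof, we put the maximal inequality in a local form.

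\begin{lemma}\label{max}
If $0<r<n/J$, then $\|\{\av{f_{j_Q+l}}{r,3Q}\}_{Q\in\Q}\|_X\lesssim\|\{f_j\}\|_X$, uniformly in $l\in\mathbb Z_+$.
\end{lemma}

\begin{proof}
If $x\in Q\subset P$ and $Q\in\Q_j$, then $\av{f_{j+l}}{r,3Q}^r\lesssim\mathcal M(\mathbf 1_{3P}|f_{j+l}|^r)(x)$. The operator $\mathcal M$ is bounded on $L^{p/r}$ when $r<p$, and on $L^{p/r}(\ell^{q/r})$ when $r<\min\{p,q\}$ \cite{fs71}. It remains to note that $3P$ is the union of $3^n$ cubes of $\Q_{j_P}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
If $A=B$, then \eqref{mult} is immediate from $\av{\gamma_Q}{p,Q}\sim1$. Let $A=F$, fix $P\in\Q$, and put
$$
G:=\|\{u_Q\mathbf 1_Q\}_{Q\subset P}\|_{\ell^q}\qquad\text{and}\qquad H:=\|\{\gamma_Qu_Q\mathbf 1_Q\}_{Q\subset P}\|_{\ell^q}.
$$
We need $\|H\|_{L^p}\lesssim\|G\|_{L^p}$, and may assume that $G\in L^p$. The \emph{stopping children} of a dyadic cube $S\subset P$ are its maximal dyadic subcubes $Q$ such that
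\begin{equation}\label{stop}
\fint_QG^r>4\fint_SG^r\qquad\text{or}\qquad\fint_Q\kappa_S^r>4\fint_S\kappa_S^r.
\end{equation}
Their total measure is at most $|S|/4+|S|/4$. Let $\mathscr S$ consist of $P$, its stopping children, their stopping children, and so on. For $S\in\mathscr S$, let $E_S$ be $S$ with its stopping children removed. These sets are pairwise disjoint, and $|E_S|\ge|S|/2$.

For a dyadic cube $Q\subset P$, let $\pi(Q)$ be the smallest member of $\mathscr S$ containing $Q$. If $\pi(Q)=S$, then both inequalities in \eqref{stop} fail. By \eqref{AA} and \eqref{RH}, it follows that
$$
\gamma_Q\le\gamma_S\|A_SA_Q^{-1}\|\lesssim\gamma_S\av{\kappa_S}{r,Q}\lesssim\gamma_S
\qquad\text{and}\qquad
\|\{u_R\}_{Q\subset R\subset S}\|_{\ell^q}^r\le\inf_QG^r\le4\fint_SG^r.
$$
The dyadic cubes containing a given point are nested, so the second estimate gives $\|\{u_Q\mathbf 1_Q\}_{\pi(Q)=S}\|_{\ell^q}^r\le4\fint_SG^r$ everywhere. Since $r\le\min\{1,q\}$, we conclude that
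$$
H^r\lesssim\sum_{S\in\mathscr S}\gamma_S^r\mathbf 1_S\fint_SG^r.
$$
Let $h\ge0$ have norm $1$ in $L^{(p/r)'}$, and let $\sigma:=(\frac{p+\delta}r)'<(\frac pr)'$. H\"older's inequality and \eqref{RH} give $\int_S\gamma_S^rh\lesssim|E_S|\av{h}{\sigma,S}$. Therefore
$$
\int H^rh\lesssim\sum_{S\in\mathscr S}|E_S|\av{h}{\sigma,S}\fint_SG^r
\lesssim\int[\mathcal M(h^\sigma)]^{1/\sigma}\mathcal M(G^r)\lesssim\|G^r\|_{L^{p/r}},
$$
and \eqref{mult} follows by duality.

On $Q$ we have $|V\vec g_Q|\le\gamma_Q\av{A_Q\vec g_Q}{\infty,Q}$, so \eqref{mult} implies the right half of \eqref{sandwich}. The left half follows from Lemma \ref{max}, because the Cauchy--Schwarz inequality and \eqref{RH} give
$$
\av{A_Q\vec g_Q}{r/2,Q}\le\av{\kappa_Q}{r,Q}\av{V\vec g_Q}{r,Q}\lesssim\av{V\vec g_Q}{r,Q}.
$$
When each $\vec g_Q$ is constant, the two ends of \eqref{sandwich} are equal. This proves the last assertion.
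\end{proof}

\section{Boundedness of Almost Diagonal Operators}\label{s4}

\begin{definition}
Let $D,E,F\in\mathbb R$. A complex matrix $B=\{b_{Q,R}\}$, indexed by $\Q$ or by $\Q_+$, is \emph{$(D,E,F)$-almost diagonal} if
$$
|b_{Q,R}|\lesssim\Big[1+\frac{|x_Q-x_R|}{\max\{\ell(Q),\ell(R)\}}\Big]^{-D}
\begin{cases}
[\ell(Q)/\ell(R)]^E&\text{if }\ell(Q)\le\ell(R),\\
[\ell(R)/\ell(Q)]^F&\text{if }\ell(R)<\ell(Q).
\end{cases}
$$
It acts on sequences by $(B\vec t)_Q:=\sum_Rb_{Q,R}\vec t_R$.
\end{definition}

Following \cite{main}, we call a space \emph{supercritical} if $\tau>\frac1p$ or $(\tau,q)=(\frac1p,\infty)$, \emph{critical} if it is of Triebel--Lizorkin type with $\tau=\frac1p$ and $q<\infty$, and \emph{subcritical} otherwise. In these three cases, let $J_\tau$ be $n$, $n/\min\{1,q\}$, and $J$, respectively. We can now state (A).

\begin{theorem}\label{AD}
Let $W\in A_{p,\infty}$, and put
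$$
\widehat\tau:=\Big[\tau-\frac1p+\frac{\dl}{np}\Big]_+,\qquad
\widetilde J:=J_\tau+\min\Big\{n\widehat\tau,\frac{\dl}p\Big\}+\frac{\du}p,\qquad
\widetilde s:=s+n\widehat\tau.
$$
Suppose that
\begin{equation}\label{DEF}
D>\widetilde J,\qquad E>\frac n2+\widetilde s,\qquad F>\widetilde J-\frac n2-\widetilde s.
\end{equation}
Then every $(D,E,F)$-almost diagonal matrix $B$ indexed by $\Q$, respectively by $\Q_+$, is bounded on $\dot a^{s,\tau}_{p,q}(W)$, respectively on $a^{s,\tau}_{p,q}(W)$. For $\vec t$ in this space, the series defining $B\vec t$ converge absolutely.
\end{theorem}

The proof uses one lemma for the ascent and one for the descent. For nonnegative numbers $u=\{u_R\}_{R\in\Q}$ and $l\in\mathbb Z_+$, let
$$
(U_lu)_S:=\sum_{R\in\Q_{j_S+l},\ R\subset3S}u_R,\qquad S\in\Q.
$$

\begin{lemma}\label{up}
If $\mu>J_\tau-n(\tau-\frac1p)_+$, then $\|U_lu\|_X\lesssim2^{l\mu}\|u\|_X$.
\end{lemma}

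\begin{proof}
First let $\mu>J$, with $\tau$ arbitrary. Put $r:=n/\mu<1$ and $u_j:=\sum_{R\in\Q_j}u_R\mathbf 1_R$. Then
$$
(U_lu)_S\le\Big(\sum_{R\in\Q_{j_S+l},\ R\subset3S}u_R^r\Big)^{1/r}\sim2^{l\mu}\av{u_{j_S+l}}{r,3S},
$$
and Lemma \ref{max} gives the estimate. This covers the subcritical case.

In the critical case, the John--Nirenberg inequality for sequences \cite[Corollary 5.7]{fj90} states that the quantities
$$
\|u\|_X=\sup_{P\in\Q}\Big[\fint_P\Big(\sum_{Q\subset P}u_Q^q\mathbf 1_Q\Big)^{p/q}\Big]^{1/p},\qquad p\in(0,\infty),
$$
are mutually equivalent. We may thus take $p=q$ and $\tau=1/q$. Then $J=J_\tau$, and the first paragraph applies.

In the supercritical case, $\|u\|_X\sim\sup_Q|Q|^{\frac1p-\tau}u_Q$ (cf.\ \cite{yy13}). Indeed, one direction is \eqref{one}, and the other follows from $\|\{2^{-jn(\tau-1/p)}\}_{j\ge j_P}\|_{\ell^q}\sim|P|^{\tau-1/p}$. Since $(U_lu)_S$ has $3^n2^{ln}$ terms, each at most $(2^{-ln}|S|)^{\tau-1/p}\|u\|_X$, the estimate holds with $\mu=n-n(\tau-\frac1p)$.
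\end{proof}

\begin{lemma}\label{down}
Let $W\in A_{p,\infty}$ and $\nu>n\widehat\tau$. For all nonnegative numbers $v=\{v_S\}_{S\in\Q}$ and all $k\in\mathbb Z_+$,
$$
\big\|\{\gamma_{Q^{(k)}}v_{Q^{(k)}}\}_{Q\in\Q}\big\|_X\lesssim2^{k\nu}\|v\|_X.
$$
\end{lemma}

\begin{proof}
Choose a lower dimension $d_1$ with $n\tau-\frac np+\frac{d_1}p\le\nu$. With $g_j:=\sum_{S\in\Q_j}\gamma_Sv_S\mathbf 1_S$, the left-hand side equals $\|\{g_{j-k}\}_j\|_X$. For $P\in\Q$,
$$
\|\{g_{j-k}\}_j\|_P^\theta\le\|\{g_j\}_j\|_P^\theta+\sum_{i=1}^k\|g_{j_P-i}\|_{L^p(P)}^\theta.
$$
By \eqref{mult}, $\|\{g_j\}\|_P\lesssim|P|^\tau\|v\|_X$. For $S:=P^{(i)}$, we obtain from \eqref{AA}, \eqref{nest}, and \eqref{one} that
$$
\|g_{j_P-i}\|_{L^p(P)}\sim|P|^{\frac1p}\|A_PA_S^{-1}\|v_S
\lesssim|P|^{\frac1p}2^{id_1/p}|S|^{\tau-\frac1p}\|v\|_X\le2^{i\nu}|P|^\tau\|v\|_X.
$$
Since $\nu>0$, summing over $i$ proves the lemma.
\end{proof}

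\begin{proof}[Proof of Theorem \ref{AD}]
Extension by zero reduces the inhomogeneous case to the homogeneous one. Let
\begin{equation}\label{ab}
\alpha_0:=n\widehat\tau\qquad\text{and}\qquad\beta_0:=J_\tau-n\Big(\tau-\frac1p\Big)_++\frac{\du}p.
\end{equation}
Since $[n\widehat\tau-\dl/p]_+=n(\tau-\frac1p)_+$, we have $\widetilde J=\alpha_0+\beta_0$. By \eqref{DEF}, we can therefore choose $\alpha>\alpha_0$ and $\beta>\beta_0$ such that
$$
\alpha\le E-s-\frac n2,\qquad\beta\le F+s+\frac n2,\qquad\alpha+\beta\le D.
$$
Writing $M:=\max\{\ell(Q),\ell(R)\}$ and $L:=L(Q,R)$, we deduce that
\begin{equation}\label{factor}
\Big[\frac{\ell(R)}{\ell(Q)}\Big]^{s+\frac n2}|b_{Q,R}|
\lesssim\Big(\frac ML\Big)^{\alpha+\beta}\Big[\frac{\ell(Q)}M\Big]^\alpha\Big[\frac{\ell(R)}M\Big]^\beta
=\Big[\frac{\ell(Q)}L\Big]^\alpha\Big[\frac{\ell(R)}L\Big]^\beta.
\end{equation}
Fix $\nu\in(\alpha_0,\alpha)$. Fix also an upper dimension $d_2$ and a number $\mu$ as in Lemma \ref{up} such that $\mu+d_2/p<\beta$.

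Let $\vec t\in\dot a^{s,\tau}_{p,q}(W)$ and $u_R:=\ell(R)^{-s-\frac n2}|A_R\vec t_R|$. Given $Q$ and $R$, let $S:=S(Q,R)$, and define $k,l\in\mathbb Z_+$ by $\ell(S)=2^k\ell(Q)=2^l\ell(R)$. By \eqref{S}, we have $S=Q^{(k)}$ and $R\subset3S$, and the right-hand side of \eqref{factor} is comparable to $2^{-k\alpha-l\beta}$. Moreover, by \eqref{nest},
$$
\ell(R)^{-s-\frac n2}|V\vec t_R|\le\gamma_S\|A_SA_R^{-1}\|u_R\lesssim2^{ld_2/p}\gamma_Su_R.
$$
Grouping the cubes $R$ according to $(k,l)$, we get the pointwise bound
$$
h_Q:=\ell(Q)^{-s-\frac n2}\sum_{R\in\Q}|b_{Q,R}|\,|V\vec t_R|
\lesssim\sum_{k,l=0}^\infty2^{-k\alpha}2^{-l(\beta-d_2/p)}\gamma_{Q^{(k)}}(U_lu)_{Q^{(k)}}.
$$
Lemmas \ref{down} and \ref{up} and Theorem \ref{equiv} now yield
$$
\|\{h_Q\}\|_X^\theta\lesssim\sum_{k,l=0}^\infty2^{-k(\alpha-\nu)\theta}\,2^{-l(\beta-d_2/p-\mu)\theta}\|u\|_X^\theta
\lesssim\|\vec t\|_{\dot a^{s,\tau}_{p,q}(W)}^\theta.
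$$
In particular, $h_Q(x)<\infty$ for some $x\in Q$. As $V(x)$ is invertible, the series $(B\vec t)_Q$ converges absolutely. Finally, $\|B\vec t\|_{\dot a^{s,\tau}_{p,q}(W)}\le\|\{h_Q\}\|_X$.
\end{proof}

\section{The $\varphi$-Transform Characterization}\label{s5}

Let $\mathcal S$ be the Schwartz class. The pairing $\langle\cdot,\cdot\rangle$ is conjugate linear in its second argument, and $\widetilde\phi(x):=\overline{\phi(-x)}$. A pair $(\Phi,\varphi)$ in $\mathcal S$ is \emph{admissible} if $\widehat\Phi$ is supported in $\{|\xi|\le2\}$ and has no zeros in $\{|\xi|\le\frac53\}$, while $\widehat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$. Put
$$
\varphi_0:=\Phi,\qquad\varphi_j:=2^{jn}\varphi(2^j\cdot)\quad(j\ge1),\qquad\varphi_Q:=|Q|^{\frac12}\varphi_{j_Q}(\cdot-x_Q)\quad(Q\in\Q_+),
$$
and use the same notation for a second admissible pair $(\Psi,\psi)$. The $\varphi$-transform and the inverse $\varphi$-transform are
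$$
S_\varphi\vec f:=\{\langle\vec f,\varphi_Q\rangle\}_{Q\in\Q_+}\qquad\text{and}\qquad T_\psi\vec t:=\sum_{Q\in\Q_+}\vec t_Q\psi_Q.
$$
The two pairs are \emph{dual} if $\sum_{j\ge0}\overline{\widehat{\varphi_j}}\,\widehat{\psi_j}\equiv1$. Every admissible pair has an admissible dual, and for dual pairs the Calder\'on formula $T_\psi S_\varphi\vec f=\vec f$ holds in $(\mathcal S')^m$ for all $\vec f\in(\mathcal S')^m$; see \cite[pp.\,130--131 and (12.4)]{fj90}.

\begin{definition}
Let $W$ be a matrix weight and $\mathbb A=\{A_Q\}_{Q\in\Q_+}$ a family of positive definite matrices. The spaces $A^{s,\tau}_{p,q}(W,\Phi,\varphi)$ and $A^{s,\tau}_{p,q}(\mathbb A,\Phi,\varphi)$ consist of the $\vec f\in(\mathcal S')^m$ for which
$$
\big\|\{2^{js}V(\varphi_j*\vec f)\}_{j\in\mathbb Z_+}\big\|_X,\qquad\text{respectively}\qquad
\big\|\{2^{j_Qs}A_Q(\varphi_{j_Q}*\vec f)\}_{Q\in\Q_+}\big\|_X,
$$
is finite. The family $\mathbb A$ is \emph{strongly doubling} if it satisfies \eqref{sd} on $\Q_+$ for some $d_1,d_2\ge0$.
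\end{definition}

The last notion is a rewriting of the one in \cite{main}. By Lemma \ref{dim}, it includes the reducing operators of every $W\in A_{p,\infty}$. Together with Theorem \ref{equiv}, the next result gives (B).

\begin{theorem}\label{phi}
Let $(\Phi,\varphi)$ and $(\Psi,\psi)$ be admissible.
\begin{enumerate}[\rm(i)]
\item If $W\in A_{p,\infty}$ has reducing operators $\mathbb A$, then $A^{s,\tau}_{p,q}(W,\Phi,\varphi)=A^{s,\tau}_{p,q}(\mathbb A,\Phi,\varphi)$, with equivalent quasi-norms.
\item Let $\mathbb W$ be either a weight in $A_{p,\infty}$ or a strongly doubling family. Then
$$
S_\varphi:A^{s,\tau}_{p,q}(\mathbb W,\widetilde\Phi,\widetilde\varphi)\to a^{s,\tau}_{p,q}(\mathbb W)\qquad\text{and}\qquad
T_\psi:a^{s,\tau}_{p,q}(\mathbb W)\to A^{s,\tau}_{p,q}(\mathbb W,\Phi,\varphi)
$$
are bounded, and $T_\psi S_\varphi$ is the identity when the pairs are dual. Up to equivalence of quasi-norms, $A^{s,\tau}_{p,q}(\mathbb W,\Phi,\varphi)$ does not depend on $(\Phi,\varphi)$.
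\end{enumerate}
\end{theorem}

A single unweighted operator will absorb all Schwartz tails. Let
$$
\omega_{Q,R}:=\frac{\ell(Q)\ell(R)}{L(Q,R)^2}\qquad\text{and}\qquad(\Omega u)_Q:=\sum_{R\in\Q}\omega_{Q,R}^Nu_R.
$$
The matrix $\Omega$ is $(2N,N,N)$-almost diagonal. By Theorem \ref{AD} with $m=1$, $W\equiv1$, and $s=-n/2$, we may fix $N$ so large that
\begin{equation}\label{Om}
\|\Omega u\|_X\lesssim\|u\|_X.
\end{equation}
If $\mathbb A$ is strongly doubling, then $\|A_QA_R^{-1}\|\lesssim\omega_{Q,R}^{-(d_1+d_2)/p}$. If $|j_Q-j_R|\le1$, $x\in Q$, and $y\in R$, then $\omega_{Q,R}\sim(1+2^{j_Q}|x-y|)^{-2}$. Hence, for such $Q,R\in\Q_+$, such $x,y$, and any fixed $\eta\in\mathcal S$ and $K>0$,
\begin{equation}\label{tail}
\|A_QA_R^{-1}\|\,\big|\eta(2^{j_Q}(x-y))\big|\lesssim\omega_{Q,R}^K.
\end{equation}
The following lemma is the classical Plancherel--P\'olya--Nikol'skij argument (see \cite[Section 1.3]{t83}), with the matrices $A_Q$ inserted as in \cite{fr21}.

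\begin{lemma}\label{PP}
Let $\mathbb A$ be strongly doubling and $\rho\in(0,1)$. For $j\in\mathbb Z_+$, let $\vec g_j\in(\mathcal S')^m$ have Fourier support in $\{|\xi|\le2^{j+1}\}$. Then
$$
\big\|\{\av{A_Q\vec g_{j_Q}}{\infty,Q}\}_{Q\in\Q_+}\big\|_X\lesssim\big\|\{\av{A_Q\vec g_{j_Q}}{\rho,Q}\}_{Q\in\Q_+}\big\|_X.
$$
\end{lemma}

\begin{proof}
Fix $\eta\in\mathcal S$ with $\eta(0)=1$ and Fourier support in the unit ball. For $x\in Q\in\Q_j$, let $\vec h(y):=\eta(y)A_Q\vec g_j(x-2^{-j}y)$. Since $\vec g_j$ is smooth and of polynomial growth, $\vec h$ is bounded and rapidly decreasing. Its Fourier support lies in $\{|\xi|\le3\}$, so Fourier inversion gives
$$
\|\vec h\|_{L^\infty}\lesssim\|\vec h\|_{L^1}\le\|\vec h\|_{L^\infty}^{1-\rho}\|\vec h\|_{L^\rho}^\rho.
$$
Thus $|\vec h(0)|\lesssim\|\vec h\|_{L^\rho}$. Put $v_R:=\av{A_R\vec g_{j_R}}{\rho,R}$. By \eqref{tail} with $K=N+n/\rho$,
$$
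|A_Q\vec g_j(x)|^\rho\lesssim\sum_{R\in\Q_j}\fint_R\big|\eta(2^j(x-y))A_Q\vec g_j(y)\big|^\rho\,dy
\lesssim\sum_{R\in\Q_j}\omega_{Q,R}^n\big(\omega_{Q,R}^Nv_R\big)^\rho\lesssim(\Omega v)_Q^\rho,
$$
because $\sum_{R\in\Q_j}\omega_{Q,R}^n\lesssim1$. Now apply \eqref{Om}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi}]
Let $\mathbb A$ be strongly doubling. For $\vec f\in(\mathcal S')^m$ and $\rho\in(0,\infty]$, put
$$
\mathcal N_\rho(\vec f,\varphi):=\big\|\{2^{j_Qs}\av{A_Q(\varphi_{j_Q}*\vec f)}{\rho,Q}\}_{Q\in\Q_+}\big\|_X.
$$
For $0<\rho<\theta$, Lemmas \ref{PP} and \ref{max} give
\begin{equation}\label{chain}
\mathcal N_\infty(\vec f,\varphi)\lesssim\mathcal N_\rho(\vec f,\varphi)\lesssim\|\vec f\|_{A^{s,\tau}_{p,q}(\mathbb A,\Phi,\varphi)}\le\mathcal N_\infty(\vec f,\varphi).
\end{equation}
In the situation of (i), \eqref{sandwich} places $\|\vec f\|_{A^{s,\tau}_{p,q}(W,\Phi,\varphi)}$ between constant multiples of $\mathcal N_{r/2}(\vec f,\varphi)$ and $\mathcal N_\infty(\vec f,\varphi)$. This proves (i). By (i) and Theorem \ref{equiv}, it suffices to prove (ii) for $\mathbb W=\mathbb A$.

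Since $\langle\vec f,\varphi_Q\rangle=|Q|^{1/2}(\widetilde\varphi_{j_Q}*\vec f)(x_Q)$, we have $\|S_\varphi\vec f\|_{a^{s,\tau}_{p,q}(\mathbb A)}\le\mathcal N_\infty(\vec f,\widetilde\varphi)$. Hence $S_\varphi$ is bounded by \eqref{chain}.

Next let $\vec t\in a^{s,\tau}_{p,q}(\mathbb A)$ and $u_R:=\ell(R)^{-s-\frac n2}|A_R\vec t_R|$. By \eqref{one}, and by \eqref{sd} with $Q=[0,1)^n$, there exists $c>0$ such that
$$
|\vec t_R|\lesssim\big[2^{j_R}(1+|x_R|)\big]^c\|u\|_X.
$$
For $j\ge1$, the function $\widehat{\psi_j}$ vanishes on $\{|\xi|<2^{j-1}\}$, and each of its derivatives is bounded uniformly in $j$. Therefore, for every $K>0$, there is a continuous seminorm $C_K$ on $\mathcal S$ such that
$$
|\langle\psi_R,\phi\rangle|=|R|^{\frac12}\big|(\widetilde\psi_{j_R}*\phi)(x_R)\big|\le C_K(\phi)\big[2^{j_R}(1+|x_R|)\big]^{-K},\qquad\phi\in\mathcal S,\ R\in\Q_+.
$$
Taking $K>c+n$, we see that the series $T_\psi\vec t$ converges in $(\mathcal S')^m$.

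By the Fourier supports, $\varphi_j*\psi_i=0$ if $|i-j|\ge2$. If $|i-j|\le1$, then $\varphi_j*\psi_i=2^{jn}\eta(2^j\cdot)$, where $\eta$ belongs to a fixed finite subset of $\mathcal S$. For $x\in Q\in\Q_j$, \eqref{tail} thus gives
$$
2^{js}\big|A_Q(\varphi_j*T_\psi\vec t)(x)\big|
\le2^{js}\sum_{R\in\Q_+,\ |j_R-j|\le1}|R|^{\frac12}\|A_QA_R^{-1}\|\,\big|(\varphi_j*\psi_{j_R})(x-x_R)\big|\,|A_R\vec t_R|
\lesssim(\Omega u)_Q.
$$
So $T_\psi$ is bounded by \eqref{Om}. The identity for dual pairs is the Calder\'on formula.

Finally, let $(\Phi',\varphi')$ be another admissible pair, and choose $(\Psi,\psi)$ dual to $(\widetilde\Phi,\widetilde\varphi)$. Then $\vec f=T_\psi S_{\widetilde\varphi}\vec f$, and hence
$$
\|\vec f\|_{A^{s,\tau}_{p,q}(\mathbb A,\Phi',\varphi')}\lesssim\|S_{\widetilde\varphi}\vec f\|_{a^{s,\tau}_{p,q}(\mathbb A)}\lesssim\|\vec f\|_{A^{s,\tau}_{p,q}(\mathbb A,\Phi,\varphi)}.
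$$
Exchanging the two pairs completes the proof.
\end{proof}

\end{document}
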